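\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=3.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Prob}{\mathcal{P}(\mathbb{Z}^d)}
\newcommand{\Steps}{\mathscr{S}}

\title[Large deviations for the elephant random walk]{A Short Proof of the Weak Large Deviation Principle for the Multidimensional Elephant Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fatras recently proved that the empirical measures of the elephant random walk on $\ZZ^d$ obey a weak large deviation principle, for all $d\geq1$ and all memory parameters $p\in(0,1)$. In this article we give a short and elementary proof of this theorem. We select paths that have the same step counts at finitely many times, and we run through their blocks alternately forwards and backwards. The blocks fit together exactly, and the probability of the resulting path can be estimated directly under the law of the elephant walk. The same tools give brief proofs of Fatras's dimensional dichotomy and of the convexity transition at $p=1/(2d)$.
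\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Large deviation principles (LDPs) for the empirical measures of Markov chains go back to Donsker and Varadhan \cite{DV}. For the simple random walk on $\ZZ^d$ the principle holds in its weak form \cite{BD}, while the upper bound for general closed sets fails \cite{BJV}. The elephant random walk, defined by Sch\"utz and Trimper \cite{ST} and studied in higher dimensions by Bercu and Laulin \cite{BL}, lies outside this theory, since each of its steps depends on all the earlier ones. The large deviations of its step frequencies are covered by work on urns and reinforced chains \cite{Franchini,BW,BWZ}. These frequencies, however, do not say where the walk spends its time.

The weak LDP for the empirical measure of the positions is due to Fatras \cite{Fatras}, whose proof is the only one we know of. It pairs the empirical measure with a function-valued profile of the steps, and first establishes a joint weak LDP for the simple random walk. This requires a stitching procedure, related to that of Daures \cite{Daures}, with connecting words, padding, a bound on the number of preimages, and control of the profile. The joint principle is then carried over to the elephant walk by an exponential tilt, through an energy functional that is shown to be continuous. Finally, the profile is removed by compactness and a contraction principle for weak LDPs.

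We replace these stages by a single injection, based on two observations. First, the step counts at finitely many times can be prescribed \emph{exactly}, at a polynomial cost in probability. This fixes the positions at those times, so a block of one path can be followed immediately by the \emph{time reversal} of the corresponding block of another. Second, the memory of the walk hardly notices this reversal. Indeed, a path whose empirical measure is close to a given probability measure does not travel far, so it uses opposite directions almost equally often.

Several ingredients are borrowed. The comparison of upper and lower local rates is the method of Ruelle and Lanford \cite{Ruelle,Lanford}, which is also used in \cite{Fatras}. From \cite{Fatras} we take the order in which blocks are arranged: all first blocks, then all second blocks, and so on. Jiang and Lai \cite{JL} combine such an arrangement with a pigeonhole selection for random walks on trees, inserting connecting steps between the blocks. Sorting paths by their counts is the method of types \cite[Section~2.1]{DZ}. Returning along a reversed path is the classical device behind the inequality $P^{2n}(x,x)\geq P^n(x,y)^2$ for symmetric kernels, and pairing walks that share an endpoint is familiar from the counting of lattice polygons \cite{Hammersley}. Our contribution is to show that this device survives the reinforcement, and that it makes the rest of the machinery unnecessary.

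\subsection{The multidimensional elephant random walk}

Fix $d\geq1$ and $p\in(0,1)$, and let $\Steps=\{\pm e_1,\dots,\pm e_d\}$. The first step $X_1$ is uniform on $\Steps$. Given $X_1,\dots,X_j$, the walker recalls one of these $j$ steps, chosen uniformly. The step $X_{j+1}$ equals the recalled one with probability $p$, and equals each other element of $\Steps$ with probability $(1-p)/(2d-1)$. We write $\PP$ for the law of this process and set
\[
S_0=0,\qquad S_j=X_1+\dots+X_j,\qquad \ell_n=\frac1n\sum_{j=0}^{n-1}\delta_{S_j}.
\]
Positions are numbered from $1$ in \cite{Fatras}, but the random measure $\ell_n$ is the same.

\subsection{Main results}

Let $\Prob$ be the set of probability measures on $\ZZ^d$ with the topology of weak convergence. By Scheff\'e's lemma, this topology is induced by the distance $\|\mu-\nu\|=\sup_{A}|\mu(A)-\nu(A)|$, whose open balls we denote by $B(\mu,\varepsilon)$. Define
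\begin{equation}\label{eq:I}
I_{d,p}(\mu)=-\inf_{\varepsilon>0}\,\limsup_{n\to\infty}\frac1n\log\PP\big(\ell_n\in B(\mu,\varepsilon)\big).
\end{equation}
Any other neighbourhood basis of $\mu$ gives the same value, so this is the rate function of \cite{Fatras}. Our purpose is to prove the following statement, which is \cite[Theorem~1.1]{Fatras}.

\begin{theorem}[Weak LDP]\label{thm:main}
For all $d\geq1$ and $p\in(0,1)$, the function $I_{d,p}\colon\Prob\to[0,\infty]$ is lower semicontinuous, and
\begin{align*}
\liminf_{n\to\infty}\frac1n\log\PP(\ell_n\in U)&\geq-\inf_U I_{d,p}&&\text{for every open }U\subseteq\Prob,\\
\limsup_{n\to\infty}\frac1n\log\PP(\ell_n\in C)&\leq-\inf_C I_{d,p}&&\text{for every compact }C\subseteq\Prob.
\end{align*}
\end{theorem}

We also reprove the three propositions that accompany the theorem in \cite{Fatras}. When $p=1/(2d)$, the process is the simple random walk, and we write $I_{d,\mathrm{DV}}=I_{d,1/(2d)}$. This is the classical Donsker--Varadhan functional \cite[Lemma~5]{BD}, although we shall not use its variational formula.

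\begin{proposition}[No full LDP]\label{prop:full}
For all $d$ and $p$, there is no rate function for which the lower bound above holds on all open sets and the upper bound holds on all closed sets.
\end{proposition}

\begin{proposition}[Role of the dimension]\label{prop:dim}
We have $I_{d,p}=I_{d,\mathrm{DV}}$ if and only if $d=1$ or $p=1/(2d)$.
\end{proposition}

\begin{proposition}[Convexity transition]\label{prop:convex}
Let $d\geq2$. Then $I_{d,p}$ is convex for $p\leq1/(2d)$ and is not convex for $p>1/(2d)$.
\end{proposition}

The joint LDP for the empirical measure and the profile, which is an intermediate result in \cite{Fatras}, is neither used nor recovered here.

\medskip
\noindent\textbf{Organisation of the paper.}
Section~\ref{sec:prelim} sets up the notation, and Section~\ref{sec:LDP} proves Theorem~\ref{thm:main}. Section~\ref{sec:properties}, which is not needed for the theorem, proves the three propositions.

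\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Path probabilities}

Let $\Omega_n$ be the set of nearest-neighbour paths $w=(w_0,\dots,w_n)$ with $w_0=0$. For $1\leq j\leq n$, put $\ell_j(w)=\frac1j\sum_{i<j}\delta_{w_i}$, and let $\rho_j(w,\sigma)$ be the fraction of the first $j$ steps of $w$ that equal $\sigma\in\Steps$. We abbreviate $\ell(w)=\ell_n(w)$ and set $\rho_0(w,\sigma)=1/(2d)$. By the definition of the walk, the probability $\PP(w)$ that $(S_0,\dots,S_n)=w$ is given by
\begin{equation}\label{eq:path}
\log\PP(w)=\sum_{j=0}^{n-1}L\big(\rho_j(w,w_{j+1}-w_j)\big),\qquad
L(x)=\log\Big(px+\frac{1-p}{2d-1}(1-x)\Big).
\end{equation}
The term $j=0$ is correct because $L(1/(2d))=-\log(2d)$. Since $0<p<1$, the constant $K=\max_{[0,1]}|L'|$ is finite.

An average of $t$ terms gives weight $j/t$ to the average of its first $j$ terms. Hence, for $1\leq j\leq t\leq n$,
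\begin{equation}\label{eq:slow}
|\rho_j(w,\sigma)-\rho_t(w,\sigma)|\leq1-\frac jt
\qquad\text{and}\qquad
\|\ell_j(w)-\ell_t(w)\|\leq1-\frac jt.
\end{equation}
The first inequality also holds, trivially, for $j=0$.

\subsection{Skeleton of a trajectory}

Let $n=mb$, where $m$ and $b$ are positive integers. We cut a path $w\in\Omega_n$ into $m$ \emph{blocks} of $b$ steps,
\[
w[h]=(w_{(h-1)b},\dots,w_{hb}),\qquad 1\leq h\leq m.
\]
The \emph{skeleton} of $w$ is the array $r$ with entries $r_h(\sigma)=\rho_{hb}(w,\sigma)$, for $1\leq h\leq m$ and $\sigma\in\Steps$. For $\mu\in\Prob$, let
\[
E_{m,b}(\mu)=\big\{w\in\Omega_{mb}:\ \ell(w)\in B(\mu,1/m)\big\}.
\]

\begin{lemma}[Opposite steps are almost equally frequent]\label{lem:balance}
For all $\mu$ and $m$ there is an integer $b_0=b_0(\mu,m)\geq m$ with the following property. If $b\geq b_0$ and $w\in E_{m,b}(\mu)$, then $\max_j|w_j|_1\leq3b$, and the skeleton of $w$ satisfies
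\begin{equation}\label{eq:balance}
|r_h(\sigma)-r_h(-\sigma)|\leq3/h,\qquad 1\leq h\leq m,\quad\sigma\in\Steps.
\end{equation}
\end{lemma}

\begin{proof}
Choose $b_0\geq m$ so that $A=\{x:|x|_1>b_0\}$ has $\mu(A)<1/m$. Then $\ell(w)(A)<2/m$, so at most $2b$ of the points $w_0,\dots,w_n$ lie in $A$. Since $|w_j|_1$ changes by one at each step, it never exceeds $b_0+2b\leq3b$. Finally, $r_h(\sigma)-r_h(-\sigma)=(w_{hb}\cdot\sigma)/(hb)$.
\end{proof}

We partition $E_{m,b}(\mu)$ into \emph{classes} of paths with the same skeleton. Each of the $2dm$ entries of a skeleton takes at most $n+1$ values. Thus, if $E_{m,b}(\mu)$ is non-empty, its most probable class $\Gamma$ satisfies
\begin{equation}\label{eq:pigeon}
\PP(\Gamma)\geq(n+1)^{-2dm}\,\PP\big(\ell_n\in B(\mu,1/m)\big).
\end{equation}

\section{Existence of the weak large deviation principle}\label{sec:LDP}

We first reduce the theorem to a comparison between two time scales. We then state the injection that provides this comparison, deduce the theorem, and construct the injection.

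\subsection{Ruelle--Lanford functions}

Put $a_n(\mu,\varepsilon)=\frac1n\log\PP(\ell_n\in B(\mu,\varepsilon))$. Let $\underline s(\mu,\varepsilon)$ and $\overline s(\mu,\varepsilon)$ be its lower and upper limits as $n\to\infty$. As $\varepsilon\downarrow0$, they decrease to limits $\underline s(\mu)$ and $\overline s(\mu)=-I_{d,p}(\mu)$.

As is standard \cite[Theorem~4.1.11]{DZ}, Theorem~\ref{thm:main} follows from the inequality
\begin{equation}\label{eq:goal}
\underline s(\mu)\geq\overline s(\mu),\qquad\mu\in\Prob.
\end{equation}
Indeed, lower semicontinuity holds because $\overline s(\nu)\leq\overline s(\mu,\varepsilon)$ for all $\nu\in B(\mu,\varepsilon)$. The upper bound follows from \eqref{eq:I} by covering the compact set with finitely many small balls. The lower bound follows from \eqref{eq:goal}, since an open set contains a ball around each of its points.

The next lemma disposes of all questions of divisibility.

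\begin{lemma}[Arithmetic progressions suffice]\label{lem:AP}
Let $(n_i)$ be an increasing arithmetic progression of positive integers, and let $0<\varepsilon<\varepsilon'$. Then
\[
\underline s(\mu,\varepsilon')\geq\liminf_{i\to\infty}a_{n_i}(\mu,\varepsilon)
\qquad\text{and}\qquad
\limsup_{i\to\infty}a_{n_i}(\mu,\varepsilon')\geq\overline s(\mu,\varepsilon).
\]
\end{lemma}

\begin{proof}
Given a large $n$, choose $i$ with $n_i\leq n<n_{i+1}$. Then $n_i/n\to1$, so by \eqref{eq:slow} we eventually have $\|\ell_n-\ell_{n_i}\|<\varepsilon'-\varepsilon$ on every path. If one of these two measures lies in $B(\mu,\varepsilon)$, the other therefore lies in $B(\mu,\varepsilon')$. Both inequalities follow.
\end{proof}

\subsection{Comparison of two time scales}

Errors will be measured by
\[
\theta_m=\frac1m\sum_{h=1}^m\frac1h,
\]
which decreases to $0$ as $m\to\infty$.

\begin{proposition}[Zigzag injection]\label{prop:zigzag}
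Let $b\geq b_0(\mu,m)$ and $n=mb$. Let $\Gamma$ be a class of $E_{m,b}(\mu)$, and let $k$ be odd. There is an injective map $(w^1,\dots,w^k)\mapsto W$ from $\Gamma^k$ to $\Omega_{kn}$ such that
\[
\ell(W)\in B(\mu,2/m)
\qquad\text{and}\qquad
\PP(W)\geq e^{-5K\theta_mkn}\prod_{i=1}^k\PP(w^i).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\mu$, $m$ and $b\geq b_0(\mu,m)$, and put $n=mb$. Suppose that $E_{m,b}(\mu)$ is non-empty, and let $\Gamma$ be its most probable class. Summing the estimate of Proposition~\ref{prop:zigzag} over $\Gamma^k$ gives
\[
\PP\big(\ell_{kn}\in B(\mu,2/m)\big)\geq e^{-5K\theta_mkn}\,\PP(\Gamma)^k,\qquad k=1,3,5,\dots
\]
By Lemma~\ref{lem:AP} for the progression $n,3n,5n,\dots$, and by \eqref{eq:pigeon},
\[
\underline s(\mu,3/m)\geq a_{mb}(\mu,1/m)-\frac{2d\log(mb+1)}{b}-5K\theta_m.
\]
This is also true when $E_{m,b}(\mu)$ is empty. Take the upper limit as $b\to\infty$. Lemma~\ref{lem:AP} for the progression $m,2m,3m,\dots$ yields
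\[
\underline s(\mu,3/m)\geq\overline s\big(\mu,1/(2m)\big)-5K\theta_m.
\]
Letting $m\to\infty$ proves \eqref{eq:goal}.
\end{proof}

\subsection{Construction of the injection}

\begin{proof}[Proof of Proposition~\ref{prop:zigzag}]
Let $r$ be the common skeleton of the paths in $\Gamma$. At time $hb$ they are all at the same site $z_h=hb\sum_\sigma r_h(\sigma)\sigma$. With $z_0=0$, their $h$-th blocks therefore all lead from $z_{h-1}$ to $z_h$. Write $\overleftarrow v$ for the path $v$ traversed backwards, and define \emph{round} $h$ to be the path
\[
z_{h-1}\xrightarrow{\ w^1[h]\ }z_h
\xrightarrow{\ \overleftarrow{w^2[h]}\ }z_{h-1}
\xrightarrow{\ w^3[h]\ }z_h
\longrightarrow\cdots\longrightarrow z_{h-1}
\xrightarrow{\ w^k[h]\ }z_h.
\]
It has $kb$ steps, and it ends at $z_h$ because $k$ is odd. Let $W\in\Omega_{kn}$ be the concatenation of rounds $1,\dots,m$. Each block occupies a prescribed time interval of $W$, with a prescribed orientation, so the map is injective.

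\smallskip
\noindent\emph{The empirical measure.}
An empirical measure counts the starting points of the steps. Reversing a block $(v_0,\dots,v_b)$ changes this count only by replacing $v_0$ with $v_b$. Fewer than $km$ blocks are reversed, so
\[
\Big\|\ell(W)-\frac1k\sum_{i=1}^k\ell(w^i)\Big\|\leq\frac{km}{kn}=\frac1b\leq\frac1m.
\]
Since each $\ell(w^i)$ lies in $B(\mu,1/m)$, we obtain $\ell(W)\in B(\mu,2/m)$.

\smallskip
\noindent\emph{The probability.}
The first $h$ rounds consist of the first $h$ blocks of each $w^i$, with the steps negated when $i$ is even. Hence $\rho_{hkb}(W,\sigma)$ and $\rho_{hkb}(W,-\sigma)$ are both convex combinations of $r_h(\sigma)$ and $r_h(-\sigma)$. By \eqref{eq:balance},
\begin{equation}\label{eq:rounds}
|\rho_{hkb}(W,\pm\sigma)-r_h(\sigma)|\leq3/h.
\end{equation}
Now consider a step $\sigma$ of $w^i$, taken from a time $j$ with $(h-1)b\leq j<hb$. It reappears in $W$ as a step $\sigma'=\pm\sigma$, taken from a time $J$ with $(h-1)kb\leq J<hkb$. By \eqref{eq:slow},
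\[
|\rho_j(w^i,\sigma)-r_h(\sigma)|\leq1/h
\qquad\text{and}\qquad
|\rho_J(W,\sigma')-\rho_{hkb}(W,\sigma')|\leq1/h.
\]
Together with \eqref{eq:rounds}, this gives $|\rho_J(W,\sigma')-\rho_j(w^i,\sigma)|\leq5/h$. The corresponding terms in \eqref{eq:path} thus differ by at most $5K/h$. We have matched the steps of $W$ one-to-one with those of $w^1,\dots,w^k$, and each round has $kb$ steps. Therefore
\[
\Big|\log\PP(W)-\sum_{i=1}^k\log\PP(w^i)\Big|\leq kb\sum_{h=1}^m\frac{5K}h=5K\theta_mkn.\qedhere
\]
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Properties of the rate function}\label{sec:properties}

We turn to Propositions~\ref{prop:full}--\ref{prop:convex}. The functions $F$ and $G$ below, the use of their convexity or concavity, and the test measures of Lemma~\ref{lem:edges} all come from \cite{Fatras}. We apply them to finite paths, so that no space of profiles is needed.

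In this section we write $I=I_{d,p}$, and the constants implicit in $O(\cdot)$ depend only on $d$ and $p$. Note that $1/m$ and $(\log m)/m$ are both at most $\theta_m$. Define
\[
s_m(\mu)=\liminf_{b\to\infty}\frac1{mb}\log\PP\big(E_{m,b}(\mu)\big).
\]
This lies between $\underline s(\mu,1/m)$ and $\overline s(\mu,1/m)$, so \eqref{eq:goal} gives
\begin{equation}\label{eq:sm}
s_m(\mu)\geq-I(\mu)\qquad\text{and}\qquad\lim_{m\to\infty}s_m(\mu)=-I(\mu).
\end{equation}

\subsection{Failure of the full LDP}

\begin{proof}[Proof of Proposition~\ref{prop:full}]
As in \cite{Fatras}, we use the example of \cite{BJV}. Let $\nu_n$ be uniform on $\{0,e_1,\dots,(n-1)e_1\}$, and let $C=\{\nu_n:n\text{ odd}\}$. Since $\nu_n\to0$ pointwise, $C$ has no accumulation point in $\Prob$ and is closed. No element of $C$ gives mass $1/2$ to the sites with even coordinate sum, whereas $\ell_N$ always gives them a mass within $1/N$ of $1/2$. Hence $I=\infty$ on $C$. Any function for which the lower bound holds on all balls is at least $I$, so it is also infinite on $C$. However, $\PP(\ell_n\in C)\geq p^{n-1}/(2d)$ for odd $n$, and the upper bound fails on $C$.
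\end{proof}

\subsection{Path probabilities in terms of the skeleton}

Write $L(x)=\log(\alpha x+\beta)$, where $\alpha=(2dp-1)/(2d-1)$ and $\beta=(1-p)/(2d-1)$. On $[0,1]$, set
\[
F(x)=\int_0^xL(y)\,\mathrm dy,\qquad G(x)=xL(x)-F(x).
\]
Then $F(0)=G(0)=0$, and
\begin{equation}\label{eq:FG}
F''(x)=\frac{\alpha}{\alpha x+\beta},\qquad
G'(x)=\frac{\alpha x}{\alpha x+\beta},\qquad
G''(x)=\frac{\alpha\beta}{(\alpha x+\beta)^2}.
\end{equation}
On $(0,1]$, these three derivatives have the sign of $p-1/(2d)$. For an array $u=(u_h(\sigma))$ with entries in $[0,1]$, let
\[
\Psi_m(u)=\sum_{\sigma\in\Steps}\Big(F\big(u_m(\sigma)\big)+\frac1m\sum_{h=1}^mG\big(u_h(\sigma)\big)\Big).
\]
The next lemma is a discrete counterpart of an integration by parts in \cite{Fatras}.

\begin{lemma}[Summation by parts]\label{lem:parts}
Let $n=mb$ and let $w\in\Omega_n$ have skeleton $r$. If $|u_h(\sigma)-r_h(\sigma)|\leq4/h$ for all $h$ and $\sigma$, then
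\[
\frac1n\log\PP(w)=\Psi_m(u)+O(\theta_m).
\]
\end{lemma}

\begin{proof}
Fix $\sigma$. Let $x_j=\rho_j(w,\sigma)$, and let $\eta_j$ be the indicator of $w_{j+1}-w_j=\sigma$. Then $x_{j+1}-x_j=(\eta_j-x_j)/(j+1)$ for $0\leq j<n$. Taylor's formula for $F$ at $x_j$ gives
\[
\eta_jL(x_j)=(j+1)F(x_{j+1})-jF(x_j)+G(x_j)+O\Big(\frac1{j+1}\Big).
\]
Summing over $j$ and $\sigma$ and using \eqref{eq:path}, we find
\[
\frac1n\log\PP(w)=\sum_{\sigma\in\Steps}\Big(F\big(r_m(\sigma)\big)+\frac1n\sum_{j=0}^{n-1}G\big(\rho_j(w,\sigma)\big)\Big)+O(\theta_n).
\]
By \eqref{eq:slow}, we have $|\rho_j(w,\sigma)-u_h(\sigma)|\leq5/h$ for $(h-1)b\leq j\leq hb$. The claim follows, because $F$ and $G$ are Lipschitz and $\theta_n\leq\theta_m$.
\end{proof}

If $w\in E_{m,b}(\mu)$ and $b\geq b_0(\mu,m)$, then by \eqref{eq:balance} we may take for $u$ the \emph{symmetrised skeleton} $\bar r_h(\sigma)=\frac12(r_h(\sigma)+r_h(-\sigma))$. It satisfies
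\begin{equation}\label{eq:sym}
0\leq\bar r_h(\sigma)\leq\frac12,\qquad\sum_{\sigma\in\Steps}\bar r_h(\sigma)=1.
\end{equation}

For $d\geq2$ we shall test $I$ on the measures
\[
\mu_\lambda=\frac\lambda2(\delta_0+\delta_{e_1})+\frac{1-\lambda}2(\delta_{2e_2}+\delta_{3e_2}),\qquad0\leq\lambda\leq1.
\]

\begin{lemma}[Measures carried by two edges]\label{lem:edges}
Let $d\geq2$. Put $\gamma=G(1/2)$ if $p>1/(2d)$, and $\gamma=0$ otherwise. Then
\begin{align}
-I(\mu_\lambda)&\geq L(1/2)&&\text{for }\lambda\in\{0,1\},\label{eq:edge-low}\\
-I(\mu_\lambda)&\leq2F\Big(\frac\lambda2\Big)+2F\Big(\frac{1-\lambda}2\Big)+2\gamma&&\text{for }\lambda\in[0,1].\label{eq:edge-up}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:edge-low}, take one infinite path that walks to the relevant edge and then oscillates along it. Its empirical measures tend to $\mu_\lambda$, and the terms in \eqref{eq:path} tend to $L(1/2)$.

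For \eqref{eq:edge-up}, let $b\geq b_0(\mu_\lambda,m)$, $n=mb$ and $w\in E_{m,b}(\mu_\lambda)$. Call a step \emph{exceptional} if it has an endpoint outside $A=\{0,e_1,2e_2,3e_2\}$. At most $b$ of the points $w_0,\dots,w_n$ lie outside $A$, so at most $2b$ steps are exceptional. Each site of $A$ has only one neighbour in $A$, so the times and directions of the exceptional steps determine $w$. Thus
\begin{equation}\label{eq:count}
\#E_{m,b}(\mu_\lambda)\leq\sum_{i\leq2b}\binom ni(2d)^i\leq m^{2b}\Big(1+\frac{2d}m\Big)^n=e^{nO(\theta_m)}.
\end{equation}
The numbers of steps that start in $\{0,e_1\}$ and in $\{2e_2,3e_2\}$ are within $b$ of $\lambda n$ and $(1-\lambda)n$. Unless they are exceptional, these steps are parallel to $e_1$ and to $e_2$, respectively. Up to errors $O(1/m)$, we therefore have $\bar r_m(\pm e_1)=\lambda/2$ and $\bar r_m(\pm e_2)=(1-\lambda)/2$, while the other entries of $\bar r_m$ vanish.

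Next, $G(x)\leq2\gamma x$ on $[0,1/2]$. Indeed, by \eqref{eq:FG}, $G$ is convex if $p>1/(2d)$ and non-positive otherwise. So \eqref{eq:sym} gives $\sum_\sigma G(\bar r_h(\sigma))\leq2\gamma$ for every $h$. By Lemma~\ref{lem:parts}, $\frac1n\log\PP(w)$ exceeds the right-hand side of \eqref{eq:edge-up} by at most $O(\theta_m)$. We conclude with \eqref{eq:count} and \eqref{eq:sm}.
\end{proof}

\subsection{Convexity of the rate function}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
\emph{The case $p\leq1/(2d)$.} Here $\Psi_m$ is concave, by \eqref{eq:FG}. Since $I$ is lower semicontinuous, it is enough to prove midpoint convexity. Let $I(\mu)$ and $I(\mu')$ be finite, and put $\nu=(\mu+\mu')/2$.

Fix $m$, take $b$ even and large, and put $n=mb$. Then Lemma~\ref{lem:balance} applies to both measures, and $E_{m,b}(\mu)$ and $E_{m,b}(\mu')$ are non-empty by \eqref{eq:sm}. Let $\Gamma$ and $\Gamma'$ be their most probable classes, with skeletons $r,r'$ and block endpoints $z_h,z_h'$. All these sites have even coordinate sum and $\ell^1$-norm at most $3b$. For each ordered pair of them, we can therefore fix a \emph{link} of exactly $6b$ steps from the first to the second.

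Let $k\geq6m$ be odd, and let $W$ and $W'$ be zigzag paths built from $\Gamma^k$ and $(\Gamma')^k$. Form a path $V$ by running, for $h=1,\dots,m$ in turn, through
\[
z_{h-1}\xrightarrow{\text{round $h$ of }W}z_h
\xrightarrow{\text{link}}z_{h-1}'
\xrightarrow{\text{round $h$ of }W'}z_h'
\xrightarrow{\text{link}}z_h.
\]
This produces $(\#\Gamma\cdot\#\Gamma')^k$ distinct paths with $N=(2k+12)n$ steps. The links take up a fraction $6/(k+6)\leq1/m$ of each of the $m$ blocks of $V$. Hence $\ell(V)\in B(\nu,3/m)$, and by \eqref{eq:rounds} the skeleton of $V$ differs from $(r+r')/2$ by at most $3/h+1/m\leq4/h$ at level $h$. Lemma~\ref{lem:parts} and the concavity of $\Psi_m$ give
\[
a_N(\nu,3/m)\geq\frac kN\log(\#\Gamma\cdot\#\Gamma')+\frac{\Psi_m(r)+\Psi_m(r')}2-O(\theta_m).
\]
The same lemma shows that $\frac1n\log\PP(\Gamma)=\frac1n\log\#\Gamma+\Psi_m(r)+O(\theta_m)$, and likewise for $\Gamma'$. As $k\to\infty$ we have $k/N\to1/(2n)$, so
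\[
\overline s(\nu,3/m)\geq\frac1{2n}\log\PP(\Gamma)+\frac1{2n}\log\PP(\Gamma')-O(\theta_m).
\]
Let $b\to\infty$, using \eqref{eq:pigeon} and \eqref{eq:sm}, and then let $m\to\infty$. We obtain $I(\nu)\leq\frac12(I(\mu)+I(\mu'))$.

\smallskip
\noindent\emph{The case $p>1/(2d)$.} Now $F$ is strictly convex and $F(0)=0$. By Lemma~\ref{lem:edges},
\[
-I(\mu_{1/2})\leq4F(1/4)+2G(1/2)<2F(1/2)+2G(1/2)=L(1/2)\leq-\frac{I(\mu_0)+I(\mu_1)}2.
\]
Since $\mu_{1/2}=(\mu_0+\mu_1)/2$, the function $I$ is not convex.
\end{proof}

\subsection{Comparison with the simple random walk}

\begin{proof}[Proof of Proposition~\ref{prop:dim}]
Let $d=1$. Every entry of a symmetrised skeleton equals $1/2$, so $\Psi_m(\bar r)=L(1/2)=-\log2$. For $b\geq b_0(\mu,m)$, Lemma~\ref{lem:parts} gives
\[
\frac1{mb}\log\PP\big(E_{m,b}(\mu)\big)=\frac1{mb}\log\#E_{m,b}(\mu)-\log2+O(\theta_m).
\]
The set $E_{m,b}(\mu)$ does not depend on $p$. By \eqref{eq:sm}, neither does $I_{1,p}(\mu)$.

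Let $d\geq2$. If $p>1/(2d)$, then $I_{d,p}\neq I_{d,\mathrm{DV}}$, because only the latter is convex. If $p<1/(2d)$, then $L$ is decreasing and strictly concave. We apply \eqref{eq:edge-up}, Jensen's inequality, and finally \eqref{eq:edge-low} with the parameter $1/(2d)$:
\[
-I_{d,p}(\mu_1)\leq2\int_0^{1/2}L(y)\,\mathrm dy<L\Big(\frac14\Big)\leq L\Big(\frac1{2d}\Big)=-\log(2d)\leq-I_{d,\mathrm{DV}}(\mu_1).
\]
The two functions therefore differ at $\mu_1$.
\end{proof}

\end{document}
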